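\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate,1]{label={\rm(\roman*)}, ref={\rm\roman*}}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}

\title[Quasi-elliptic Enriques surfaces via exact differentials]
{Normal forms for quasi-elliptic Enriques surfaces via exact differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Katsura and Sch\"utt on normal forms for quasi-elliptic Enriques surfaces, including the converse. The coordinates are constructed on the smooth surface as approximate square roots. The proof uses neither the relative Jacobian nor any explicit resolution of singularities.
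\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every Enriques surface is fibred in curves of arithmetic genus $1$. Over an algebraically closed field $k$ of characteristic $2$, which we fix throughout, the general fibre may have a cusp. The fibration and the surface are then called quasi-elliptic. Katsura and Sch\"utt found that two small families of equations describe exactly these surfaces. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Katsura--Sch\"utt {\cite[Theorem 1.1]{KS}}]
\label{thm}
Let $S$ be a quasi-elliptic Enriques surface. Then there are $a_0,a_1,a_2\in k[t]$ with $\deg a_i\leq i$ and $(a_1,a_2)\neq(0,0)$ such that one of the following holds:
\begin{enumerate}
\item $S$ is classical and birational to
\begin{equation}\label{eq:classical}
y^2+t^2a_1y=tx^4+t^3a_0x^2+t^3a_2x+t^3(1+t)^4;
\end{equation}
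\item $S$ is supersingular and birational to
\begin{equation}\label{eq:supersingular}
y^2+t^4a_1y=tx^4+t^5a_0x^2+t^6a_2x+t^3.
\end{equation}
\end{enumerate}
Conversely, for all such $a_0,a_1,a_2$, the surface \eqref{eq:classical}, resp.\ \eqref{eq:supersingular}, is birational to a classical, resp.\ supersingular, Enriques surface on which $t$ defines a quasi-elliptic fibration.
\end{theorem}

The only earlier proof known to us is that of \cite[Sections 3--11]{KS}. It first produces an equation of weighted degree $18$. The degree is then lowered to $10$ with the help of Queen's description of the relative Jacobian \cite{Q}, Ito's results on rational quasi-elliptic surfaces \cite{I}, and a case-by-case resolution of singularities, through which a $2$-form is traced. Before that, Salomonsson \cite{Sa} had found closely related equations for surfaces with half-fibres of type $\tilde E_6,\tilde E_7,\tilde E_8$, also by resolving double covers.

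We reach degree $10$ at once. The reason is that $dt$ vanishes to high order along the curve of cusps and the multiple fibres. Hence, for a suitable function $u$, the differential of $tu^2$ has much smaller poles than $tu^2$ itself. By a vanishing theorem, $tu^2$ is therefore a square $v^2$ up to an error term in a $13$-dimensional Riemann--Roch space. Expanding the error term in a basis gives an equation which already has the divisibility properties visible in Theorem~\ref{thm}. For the converse, the same functions $u,v$ turn the equation into two quadrics. From these we read off enough birational invariants to locate the surface in the Enriques classification.

Several ingredients come from earlier work. The lemma on exact differentials is due to Tango \cite{T} for curves and to Mukai \cite{Mu} in general. The vanishing of the global $1$-form along twice the curve of cusps is contained in work of Ekedahl and Shepherd-Barron \cite[Section 2]{ESB}. From \cite{KS} we keep the idea of counting functions with poles along the curve of cusps, and the method of removing superfluous coefficients by translations. We prove all of these in the form needed. No result of \cite{KS} is assumed.

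\subsection*{Organization of the paper}
Section~\ref{s:basics} lists the standard facts that we use, and Section~\ref{s:diff} treats exact differentials. The equation is derived in Section~\ref{s:def} and normalized in Section~\ref{s:normal}. Section~\ref{s:inv} computes the invariants needed for the converse, and Section~\ref{s:pf} concludes the proof.

\section{Basics on Enriques surfaces}
\label{s:basics}

For a divisor $D$ on a smooth projective surface $S$, we regard $L(D)=H^0(\calO_S(D))$ as a space of rational functions. Symbols $a_i,b_i$ denote elements of $k[t]$ of degree at most $i$.

By \cite{BM3}, an Enriques surface $S$ over $k$ has one of three types:
\[
\begin{array}{l|c|c|l}
 & K_S & \text{torsion of }\Pic(S) & H^1(\calO_S)\\ \hline
\text{classical} & \not\sim 0 & \mathbb Z/2\mathbb Z & 0\\
\text{singular} & \sim 0 & 0 & k,\ \text{Frobenius bijective}\\
\text{supersingular} & \sim 0 & 0 & k,\ \text{Frobenius zero}
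\end{array}
\]
We use the following general facts, on which \cite{KS} relies as well.

\begin{enumerate}[label={\rm(F\arabic*)}, ref={\rm F\arabic*}]
\item\label{F:fibres}
Let $f\colon S\to\PP^1$ be a quasi-elliptic fibration on an Enriques surface. Then either $S$ is classical and $f$ has two multiple fibres, or $S$ is supersingular and $f$ has one. They have multiplicity $2$; see \cite[Section 5.7]{CD}.
\item\label{F:cusps}
The curve of cusps $C$ of $f$ is a smooth rational curve of degree $2$ over $\PP^1$, with $C^2=-2$; see \cite{BM3} and \cite[Section 2]{ESB}.
\item\label{F:van}
A nef and big divisor $D$ on an Enriques surface satisfies $H^1(\calO_S(D))=0$, and hence $\dim L(D)=1+D^2/2$; see \cite[Section 2.1]{CDL}.
\item\label{F:class}
A smooth projective surface with Kodaira dimension $\kappa\leq0$ and trivial Albanese variety is rational, or birational to a K3 surface or an Enriques surface. A relatively minimal genus $1$ fibration has $K^2=0$; see \cite{M,BM2,BM3}.
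\end{enumerate}

In Sections~\ref{s:diff}--\ref{s:normal}, we fix $f\colon S\to\PP^1$ as in \eqref{F:fibres}. We choose the coordinate $t$ so that there is a double fibre $2F_0$ at $t=0$ and, in the classical case, a double fibre $2F_\infty$ at $t=\infty$. In both cases $F$ denotes the full fibre at $t=\infty$. Put
\[
(g,N)=\begin{cases}
(t,\ F_0-F_\infty) & \text{if $S$ is classical},\\
(t^2,\ 2F_0-F) & \text{if $S$ is supersingular}.
\end{cases}
\]
Then $\divi(g)=2N$, so $N$ is numerically trivial. Since $C^2=-2$ and $C\cdot F=2$, the divisors $aC+bF$ and $aC+bF-N$ are nef and big for $b\geq a>0$, with self-intersection $4ab-2a^2$.

\section{Exact differentials}
\label{s:diff}

For a rational $1$-form $\omega$, we write $\divi(\omega)\geq D$ if $\omega$ is a global section of $\Omega^1(-D)$. The second part of the next lemma is a special case of \cite[Theorem 1]{Mu}.

\begin{lemma}\label{lem:tango}
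Let $X$ be a smooth projective surface over $k$, and let $h\in k(X)$.
\begin{enumerate}
\item\label{even} If $dh$ vanishes along an irreducible curve, then it does so to order at least $2$.
\item\label{root} Suppose that $\divi(dh)\geq-2D$ and that Frobenius $H^1(\calO_X(D))\to H^1(\calO_X(2D))$ is injective. Then $h=p^2+r$ with $p\in k(X)$ and $r\in L(2D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Local parameters $z_1,z_2$ at a point form a $2$-basis of $k(X)$. Thus we can write
\[
h=p_0^2+p_1^2z_1+p_2^2z_2+p_3^2z_1z_2\qquad(p_i\in k(X)),
\]
and then
\[
\partial_1h=p_1^2+p_3^2z_2,\qquad \partial_2h=p_2^2+p_3^2z_1,\qquad \partial_2\partial_1h=p_3^2 .
\]
If $dh$ is regular at the point, these formulas show that $p_3,p_1,p_2$ are regular, so $h+p_0^2$ is regular. If moreover $z_1$ divides $dh$, they show that $z_1$ divides $p_3,p_1,p_2$, so $z_1^2$ divides $dh$. At a general point of the given curve, this proves \eqref{even}.

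For \eqref{root}, apply the above to $h$ times the square of a local equation of $D$. On a suitable open cover $(U_i)$, we get $h=q_i^2+r_i$ with $q_i\in k(X)$ and $r_i\in\Gamma(U_i,\calO_X(2D))$. Since $(q_i+q_j)^2=r_i+r_j$, the $q_i+q_j$ form a cocycle of $\calO_X(D)$ whose class is killed by Frobenius. So this class is zero. After adding local sections of $\calO_X(D)$ to the $q_i$, we may assume that they are all equal to one function $p$.
\end{proof}

\begin{proposition}\label{prop:dt}
On $S$ we have $\divi(dt)\geq 2C+2N$.
\end{proposition}

\begin{proof}
The general fibre is singular where it meets $C$, so $dt$ vanishes along $C$, and by Lemma~\ref{lem:tango}\eqref{even} along $2C$. It remains to show that $dt/g$ is regular.

In the classical case $\divi(t)=2N$. So $t$ is locally a square times a unit $\varepsilon$, and $dt/t=d\varepsilon/\varepsilon$ is regular.

In the supersingular case $K_S\sim0$, so $\calO_S(F_0)/\calO_S\cong\omega_{F_0}$. This sheaf has a non-zero section, because $\chi(\calO_{F_0})=0$ gives $h^0(\omega_{F_0})=h^0(\calO_{F_0})$. On an affine cover, lift it to sections $q_i$ of $\calO_S(F_0)$. The $q_i+q_j$ are regular, but not all $q_i$ are. Since Frobenius kills $H^1(\calO_S)$, we have $(q_i+q_j)^2=r_i+r_j$ with $r_i$ regular. Thus the $q_i^2+r_i$ glue to a non-constant element of $L(2F_0)=\langle1,1/t\rangle$. Its differential is locally $dr_i$, so $d(1/t)=dt/t^2$ is regular.
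\end{proof}

\section{The defining equation}
\label{s:def}

By \eqref{F:van}, the injectivity hypothesis of Lemma~\ref{lem:tango}\eqref{root} holds for every nef and big divisor $D$ on $S$. We use this to construct coordinates.

\begin{lemma}\label{lem:xu}
There are $x\in L(C+2F)\setminus k(t)$ and $u\in L(2C+2F)$ such that $gu=x^2$ in the classical case, and $gu=x^2+t$ in the supersingular case.
\end{lemma}

\begin{proof}
In the classical case, $L(C+F-N)=L(C+3F_\infty-F_0)$ has dimension $2$ and meets $k(t)$ in the line spanned by $t$. Take $x$ outside this line and put $u=x^2/t$.

In the supersingular case, $d(1/t)$ is regular. Lemma~\ref{lem:tango}\eqref{root} with $D=C+F$ gives $1/t=p^2+u$ with $u\in L(2C+2F)$. Then $x=tp$ satisfies $x^2=t+t^2u$, so $x\in L(C+2F)$. Along a component of $F_0$, the vanishing order of $x$ is half that of $t$. Hence $x\notin k(t)$.
\end{proof}

\begin{proposition}\label{prop:eq}
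We have $k(S)=k(t,x,y)$, where
\begin{equation}\label{eq:pre}
y^2+g^2a_1y=tx^4+g^2b_2x^2+g^3a_2x+e .
\end{equation}
Here $e=t^3b_4$ in the classical case, and $e=t^3+t^5b_5$ in the supersingular case.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dt}, the form $d(tu^2)=u^2dt$ satisfies
\[
\divi(u^2dt)\ \geq\ -4C-4F+2C+2N\ =\ -2(C+2F-N).
\]
Since $L(2C+4F-2N)=g\cdot L(2C+4F)$, Lemma~\ref{lem:tango}\eqref{root} yields $v\in k(S)$ with
\begin{equation}\label{eq:key}
v^2+tu^2=gr,\qquad r\in L(2C+4F).
\end{equation}
In particular, $v^2\in L(4C+6F)$, so $v\in L(2C+3F)$.

The curve $C$ defines a point $P$ of degree $2$ on the generic fibre. As $x\notin k(t)$, the polar divisor of $x$ on the generic fibre is $P$, and $[k(S):k(t,x)]=2$. The function $u$ has a double pole at $P$, so \eqref{eq:key} shows that $v/u$ takes the value $\sqrt t$ at $P$. On the other hand, every element of $k(t,x)$ which is regular at $P$ takes a value in $k(t)$ there. Therefore $v\notin k(t,x)$. It follows that $k(S)=k(t,x,v)$ and that $1,x,u,v$ are linearly independent over $k(t)$.

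By \eqref{F:van} we have $\dim L(2C+4F)=13$. So the $13$ functions
\[
1,t,t^2,t^3,t^4,\qquad x,tx,t^2x,\qquad u,tu,t^2u,\qquad v,tv
\]
form a basis of this space, and \eqref{eq:key} reads
\[
v^2+tu^2=g\,(a_1v+b_2u+a_2x+b_4).
\]
Multiply by $g^2$, put $y=gv$, and substitute for $gu$ from Lemma~\ref{lem:xu}. This gives \eqref{eq:pre} with $e=t^3b_4$, resp.\ $e=t^3+t^5b_2+t^6b_4$.
\end{proof}

\section{Normal forms}
\label{s:normal}

Only $b_2$ and $e$ remain to be adjusted. Three substitutions preserve the shape of \eqref{eq:pre}.

\begin{enumerate}[label={\rm(\Alph*)}, ref={\rm\Alph*}]
\item\label{A} Write $b_2=b_1^2+a_0t$. Then $y\mapsto y+gb_1x$ replaces $b_2$ by $a_0t$ and $a_2$ by $a_2+a_1b_1$. It does not change $e$.
\item\label{B} For $\xi,\eta\in k[t]$, the translation $(x,y)\mapsto(x+\xi,y+\eta)$ changes only $e$, by adding
\[
\eta^2+t\xi^4+g^2a_1\eta+g^2b_2\xi^2+g^3a_2\xi .
\]
\item\label{C} The involution $(t,x,y)\mapsto(1/t,x/t^2,y/t^5)$, followed by multiplication by $t^{10}$, replaces $g,a_1,b_2,a_2,e$ by their reciprocal polynomials, taken in degrees $2,1,2,2,10$.
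\end{enumerate}

To find the translations, we use a weighted variant of \cite[Lemma 5.3]{KS}. A similar device appears in \cite{Sa}.

\begin{lemma}\label{lem:solve}
Give $z_1,\dots,z_n$ positive integer weights. For $i=1,\dots,n$, let $h_i\in k[z_1,\dots,z_n]$ be the sum of a homogeneous polynomial $h_i^\circ$ of positive weight and terms of smaller weight. If the origin is the only common zero of the $h_i^\circ$, then the $h_i$ have a common zero.
\end{lemma}

\begin{proof}
Homogenize with a variable $z_0$ of weight $1$. The resulting $n$ polynomials vanish at the origin of $\mathbb A^{n+1}$, so by Krull's theorem they have another common zero. There $z_0\neq0$ by hypothesis, and we can rescale to $z_0=1$.
\end{proof}

Once $b_2=a_0t$ and $e$ contains only odd powers of $t$, the condition $(a_1,a_2)\neq(0,0)$ is automatic. Indeed, otherwise \eqref{eq:pre} would make $t$ a square in $k(S)$, whereas $k(t)$ is algebraically closed in $k(S)$.

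\subsection{Classical case}\label{ss:cl}
Here $g=t$ and $e\in\langle t^3,\dots,t^7\rangle$. With $\xi=\xi_1t$ and $\eta=\eta_2t^2+\eta_3t^3$, substitution \eqref{B} adds to $e$ the polynomial
\[
\eta_2^2t^4+\xi_1^4t^5+\eta_3^2t^6+t^4\bigl(a_1(\eta_2+\eta_3t)+b_2\xi_1^2+a_2\xi_1\bigr)\ \in\ \langle t^4,t^5,t^6\rangle .
\]
By Lemma~\ref{lem:solve}, with weights $1,2,2$ for $\xi_1,\eta_2,\eta_3$, we can cancel the coefficients of $t^4,t^5,t^6$ in $e$. After \eqref{A}, the equation is
\begin{equation}\label{eq:ab}
y^2+t^2a_1y=tx^4+t^3a_0x^2+t^3a_2x+\alpha t^3+\beta t^7\qquad(\alpha,\beta\in k).
\end{equation}
Since $(a_1,a_2)\neq(0,0)$, this affine curve over $k(t)$ is smooth, so it is an open subset of the generic fibre of $f$.

Suppose that $\alpha=0$. Put $(x,y)=(0,t^3T)$ if $a_1\neq0$, and $(x,y)=(t^2T,0)$ otherwise. Then \eqref{eq:ab} becomes
\[
t^6T^2+t^5a_1T+\beta t^7=0,\qquad\text{resp.}\qquad t^9T^4+t^7a_0T^2+t^5a_2T+\beta t^7=0 .
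\]
Dividing by the coefficient of $T$ gives a polynomial in $k[[t]][T]$ with derivative $1$. Its reduction modulo $t$ has a simple root in $k$, which lifts by Hensel's lemma. So $f$ has a section over $k[[t]]$, which is impossible at a double fibre. Hence $\alpha\neq0$. By \eqref{C}, the double fibre at $\infty$ likewise gives $\beta\neq0$.

Now replace $t$ by $\lambda t$, where $\lambda^4=\alpha/\beta$. The constant term becomes $\alpha\lambda^3t^3(1+t)^4$. Dividing by $\alpha\lambda^3$ and rescaling $x$ and $y$, we obtain \eqref{eq:classical}.

\subsection{Supersingular case}\label{ss:ss}
After \eqref{C}, we have $g=1$ and $e=t^7+b_5$. We want \eqref{B} to turn $e$ into $(t+\tau)^7$ for some $\tau\in k$. With $\xi=\xi_0+\xi_1t$ and $\eta=\eta_0+\dots+\eta_3t^3$, this means
\[
\eta^2+t\xi^4+t^7+(t+\tau)^7=a_1\eta+b_2\xi^2+a_2\xi+b_5 .
\]
Both sides have degree at most $6$ in $t$, so these are seven equations in the seven unknowns $\tau,\xi_i,\eta_i$. Give $t$ and $\tau$ weight $2$, give $\xi_i$ weight $3-2i$, and give $\eta_i$ weight $7-2i$. The left-hand side is homogeneous of weight $14$, and all terms on the right have weight at most $10$. If the left-hand side vanishes, then so does its coefficient $\tau^4$ at $t^3$. Then $\eta^2=t\xi^4$, which forces $\xi=\eta=0$. Thus Lemma~\ref{lem:solve} provides a solution.

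Next, substitute $(t,y)\mapsto(t+\tau,y+\sqrt\tau\,x^2)$. This preserves the shape of \eqref{eq:pre} with $g=1$ and gives $e=t^7$. Applying \eqref{A} and then \eqref{C}, we obtain \eqref{eq:supersingular}.

\section{Birational invariants of the normal forms}
\label{s:inv}

We now start from \eqref{eq:classical} or \eqref{eq:supersingular} with $(a_1,a_2)\neq(0,0)$. Put $(m,c)=(1,1+t)$ in the first case and $(m,c)=(2,1)$ in the second, and let $g=t^m$.

The equation defines a curve $E$ of degree $4$ in $\PP[1,1,2]$ over $k(t)$, so $h^0(\calO_E)=h^1(\calO_E)=1$. Its affine part is smooth, since $(a_1,a_2)\neq(0,0)$. In the coordinates $X=1/x$, $Y=y/x^2$, the equation has the form $Y^2+t\equiv0\pmod{X^2}$. Hence the point at infinity is regular, with uniformizer $X$, but not smooth. Thus $E$ is a quasi-elliptic curve. Let $S\to\PP^1$ be its relatively minimal smooth projective model. Note that $t$ is not a square in $k(S)$.

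Guided by Section~\ref{s:def}, we put $u=(x^2+tc^2)/g$ and $v=y/g$. The equation turns into two quadrics:
\begin{equation}\label{eq:quadrics}
x^2=tc^2+gu,\qquad v^2=tu^2+ta_0x^2+g\,(a_1v+a_2x).
\end{equation}

\subsection{Torsion and Frobenius}

\begin{lemma}\label{lem:torsion}
If $m=1$, then $\Pic(S)$ has an element of order $2$. If $m=2$, then Frobenius is not injective on $H^1(\calO_S)$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of $S$ at the generic point of any component of the fibre $t=0$, and let $\nu$ be its valuation. We claim that
\begin{equation}\label{eq:unit}
p^2=t\varepsilon\qquad\text{for some $p\in R$ and $\varepsilon\in R^\times$ with $\varepsilon+1\in t^{m-1}R$}.
\end{equation}
If $\nu(u)>0$, take $p=x$ and $\varepsilon=c^2+t^{m-1}u$. If $\nu(u)\leq0$, the first quadric shows that $(x/u)^2\in tR$. By the second, $p=v/u$ satisfies
\[
p^2=t\Bigl(1+a_0(x/u)^2+t^{m-1}u^{-1}\bigl(a_1p+a_2x/u\bigr)\Bigr).
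\]
So $p$ is integral over $R$. Hence $p\in R$, and then $\nu(p)>0$. The large bracket is therefore a unit as required in \eqref{eq:unit}.

Let $m=1$. By \eqref{eq:unit}, all components of the fibre at $0$ have even multiplicity. By \eqref{C}, the same holds at $\infty$. Thus $\divi(t)=2N$ for a divisor $N$, which is not principal because $t$ is not a square.

Let $m=2$. Then $1/t+1/p^2=(\varepsilon+1)/(t\varepsilon)$ lies in $R$. So $d(1/t)$ has no pole along the fibre at $0$, and is regular on $S$. But $1/t$ is not a square plus a constant. The assertion follows from Lemma~\ref{lem:tango}\eqref{root} with $D=0$.
\end{proof}

\subsection{Canonical divisor}
We recall duality for the normalization $\pi\colon W\to V$ of a Gorenstein variety: one has $K_W\sim\pi^*K_V-\Delta$, where $\Delta$ is the effective Weil divisor defined by the conductor ideal; see \cite[Section 2]{R}.

\begin{lemma}\label{lem:kappa}
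We have $\kappa(S)\leq0$.
\end{lemma}

\begin{proof}
Consider the $\PP^3$-bundle over $\PP^1$ with base coordinates $s,t$ of bidegree $(1,0)$ and fibre coordinates $z,x,u,v$ of bidegrees $(0,1),(2,1),(2,1),(3,1)$. Regard $g,c,a_i$ as forms in $s,t$ of degrees $2,1,i$. Then \eqref{eq:quadrics} homogenizes to
\[
V:\quad x^2=stc^2z^2+guz,\qquad v^2=stu^2+sta_0x^2+g\,(a_1v+a_2x)z .
\]
Every fibre of $V\to\PP^1$ is a curve, because it misses the line $z=u=0$. So $V$ is a complete intersection without vertical components. Its generic fibre meets $z=0$ in one point, and the complement is the affine part of $E$. Hence $V$ is integral and birational to $S$. The equations have bidegrees $(4,2)$ and $(6,2)$, while the bidegrees of the coordinates add up to $(9,4)$. By adjunction, $K_V$ is the class of a fibre.

On the normalization $W$ of $V$, we thus have $K_W\sim F-\Delta$, where $F$ is a fibre. We shall show that $2\Delta$ contains the zero divisor of the form $g$, which is linearly equivalent to $2F$. Then $|-2K_W|\neq\emptyset$. This gives $h^0(S,2nK_S)\leq h^0(W,2nK_W)\leq1$ for all $n>0$, and proves the lemma.

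The form $g$ is $st$ or $t^2$, and in the first case the situation is symmetric in $s$ and $t$. So it suffices to treat the fibre $t=0$. We work in the chart $\Spec A\subset V$ given by \eqref{eq:quadrics}, which omits just one point of this fibre. We have
\[
A/tA=k[u,x,v]/(x^2,v^2).
\]
Put $q=xv$ if $m=1$, and $q=v+xu$ if $m=2$. Then $q^2\in t^2A$. This is clear for $m=1$, and for $m=2$ we have $q^2=ta_0x^2+t^2(u^3+a_1v+a_2x)$. So $q/t$ is integral over $A$.

Consequently, every element $h\in A$ of the conductor satisfies $hq\in tA$, that is, it annihilates $q$ in $A/tA$. If $m=1$, this gives $h\in(t,x,v)$. If $m=2$, then $A/tA=k[u,x,q]/(x^2,q^2)$, and it gives $h\in(t,q)$. In both cases $h^2\in t^mA$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm}}
\label{s:pf}

A quasi-elliptic Enriques surface is classical or supersingular by \eqref{F:fibres}. By Proposition~\ref{prop:eq}, it is birational to a surface \eqref{eq:pre}. Section~\ref{s:normal} transforms this equation into \eqref{eq:classical}, resp.\ \eqref{eq:supersingular}, with $(a_1,a_2)\neq(0,0)$.

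Conversely, let $S\to\PP^1$ be the quasi-elliptic surface attached to one of these equations in Section~\ref{s:inv}. Its base and its general fibre are rational curves, so its Albanese variety is trivial. By Lemma~\ref{lem:kappa} and \eqref{F:class}, it is rational, or birational to a K3 surface or an Enriques surface.

The torsion of $\Pic$ and the group $H^1(\calO)$ with its Frobenius action are birational invariants of smooth projective surfaces. Both vanish for rational surfaces and for K3 surfaces. By Lemma~\ref{lem:torsion} and the table in Section~\ref{s:basics}, the minimal model of $S$ is therefore a classical Enriques surface for \eqref{eq:classical}, and a supersingular one for \eqref{eq:supersingular}. Finally, $K_S^2=0$ by \eqref{F:class}, so $S$ equals its minimal model. \qed

\end{document}
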